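\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ov}{\overline}
\newcommand{\La}{L^{\rm alg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
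\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to the congruence criterion]{A converse to the congruence criterion for automorphic forms on unitary groups and an application to Ikeda lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Klosin showed that a prime in the denominator of a twisted standard $L$-value of a cusp form $f$ on $\U(n,n)(\A_F)$ is a congruence prime for $f$. We prove the converse in an exact form: the depth of the deepest congruence satisfied by $f$ is the supremum of the valuations of these denominators. The result holds for every CM field and every $n$, for levels supported at split primes and large weights $k$. The prime $\ell>2k$ must avoid an explicit finite set, and the residual representation of $f$ must satisfy a condition weaker than irreducibility. We also free the sufficient condition from its class number and Fourier coefficient hypotheses, and we bound from above the congruences satisfied by hermitian Ikeda lifts.
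\end{abstract}

\maketitle

\section{Introduction}

Hida \cite{Hi81} characterized the congruence primes of an elliptic newform by a special $L$-value. For holomorphic forms of higher degree the known criteria in terms of standard $L$-values go in one direction. Katsurada \cite{Ka08} proved that primes in the denominator of such a value are congruence primes for Siegel forms of full level, and later allowed Dirichlet twists \cite{Ka21}, refining work of B\"ocherer. Brown and Klosin \cite[Theorem 4.3]{BK} obtained a sufficient condition of this kind on $\U(n,n)$ over a totally real field, and Takeda \cite{Ta} has one for Klingen Eisenstein series. A converse amounts to a non-vanishing theorem modulo $\ell$ for twisted $L$-values divided by a canonical period. Such theorems exist for $\GL_2$, for instance \cite{AS,CH}, but we know of none for $\U(n,n)$ with $n>1$. In this paper we prove one.

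Let $K/F$ be a CM extension and $f$ a cuspidal eigenform of weight $k$ and level $\fM$ on $\U(n,n)(\A_F)$, scaled to be primitive at $\ell$. Write $c(f)$ for the largest $c$ such that $f$ is congruent modulo $\ell^c$ to a cusp form orthogonal to $f$. For a Hecke character $\xi$ of $K$ of infinity type $(z/|z|)^w$ with $4n<w\le k$, write $b(f,\xi)$ for the exponent of $\ell$ in the denominator of the normalized standard $L$-value (Definition \ref{defb}). We first show (Theorem \ref{suff}) that
$$b(f,\xi)\le c(f).$$
This is the criterion of \cite{BK}, stated on the other side of the functional equation (Remark \ref{compare}). We need no condition on the class group, no special Fourier coefficient, and neither $\ell>k$ nor the assumption that $\ell$ is prime to the number of units modulo the conductor. Removing the last assumption is essential for what follows.

Our main result (Theorem \ref{main}) is the equality
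\begin{equation}\label{goal}
c(f)=\sup_\xi\, b(f,\xi).
\end{equation}
Thus \emph{$\ell$ is a congruence prime for $f$ if and only if it divides the denominator of a twisted standard $L$-value}. We prove this when the primes dividing $\fM$ split in $K$, $k\ge k_0(K,n,\fM)$, $\ell>2k$, the residual Galois representation of $f$ is irreducible (or only balanced, see Definition \ref{balanced}), and
\begin{equation}\label{Kgroups}
\ell\nmid h_K\prod_{j=1}^{k-2n}\Big(\#K_{2j}(\Oo_K)\prod_{v\ \text{ramified in}\ K/F}(q_v^j-1)\Big).
\end{equation}
We do not assume ordinarity, large image or multiplicity one. One would like to have \eqref{goal} for all levels and all primes. We do not know if it holds in that generality, and we have not made $k_0$ explicit.

The proof lifts $f$ to a definite unitary group in $w$ variables, where the $L$-value becomes the norm of the theta lift. A finite generation argument shows that the lift does not vanish modulo $\ell$. This is an integral version of the basis problem, which B\"ocherer \cite{Bo} solved over $\C$ for Siegel forms. A gap between $b(f,\xi)$ and $c(f)$ then forces congruences between the lift and non-lifts. We bound these by Selmer groups, using Ribet's method \cite{Ri} in the form given by Bella\"iche and Chenevier \cite{BC}. Finally we make the Selmer groups small with twists of $\ell$-power order ramified at primes of Taylor--Wiles type. The computation behind this is that of a height pairing in the style of Mazur and Tate \cite{MT}. Twists of this kind also appear in \cite{KN}, and theta lifts are used to compare $L$-values with congruence ideals in \cite{Zh}.

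In the last section we apply \eqref{goal} to Ikeda lifts of odd degree. The symmetric square values which give a lower bound for their congruences in \cite[Theorem 6.1]{BK} turn out to give an upper bound (Theorem \ref{ikeda}).

\section{Notation and terminology}

\subsection{Number fields and Hecke characters}
Let $F$ be totally real of degree $d$ and $K$ a totally imaginary quadratic extension, with a fixed CM type. Write $D_K$ for the absolute discriminant of $K$, $h_K$ for its class number, $\fd_F,\fd_K$ for the absolute differents and $\chi_K$ for the quadratic character of $K/F$. The residue field at $v$ has $q_v$ elements. We put $\A=\A_F$.

Let $\ell\nmid 2D_K$ be a prime. We identify $\ov\Q_\ell$ with $\C$, normalize $\val(\ell)=1$, and write $\Oo$ for the valuation ring. The notation $x\sim y$ means $x\in\Oo^\times y$. Hecke characters are unitary. One has \emph{type $w$} if it is $(z/|z|)^w$ at each infinite place. It is \emph{anticyclotomic} if it is trivial on $\A^\times$, that is, of the form $\beta(x/\ov x)$ for an automorphic character $\beta$ of $\U(1)$.

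\subsection{Automorphic forms}
As in \cite[Section 2]{BK}, $G_n$ is the unitary group of $\left[\begin{smallmatrix}&-1_n\\1_n&\end{smallmatrix}\right]$, its elements have blocks $a_g,b_g,c_g,d_g$, and $P_n$ is the Siegel parabolic. Put $G=G_n$, $p_q=\diag(q,(q^*)^{-1})$ and $j(g,Z)=\det(c_gZ+d_g)$. Archimedean expressions are multiplied over the infinite places. For an ideal $\fM$ prime to $\ell$ let $\mK\subset G(\widehat\Oo_F)$ be defined by $c_g\equiv0 \pmod\fM$. Let $\mS=\mS_{n,k}(\fM)$ be the space of holomorphic cusp forms of level $\mK$ with automorphy factor $j(g,Z)^k$. The inner product $\langle f,f'\rangle=\int_{G(F)\backslash G(\A)}f\ov{f'}$ is formed with $\vol(\mK)=1$ and the measure $\det Y^{-2n}dX\,dY$ on the hermitian half-space.

For $q\in\GL_n(\A_{K,\rm f})$ with $q_\ell=1$, the function of $Z$ attached to $f$ at $p_q$ has an expansion $\sum_ha_f(h,q)e^{2\pi i\tr hZ}$. Set
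$$\mu(f)=\min\val a_f(h,q),\qquad \mu'(f)=\min\val\ov{a_f(h,q)}.$$
We call $f$ \emph{integral} if $\mu(f)\ge0$, and write $\mS(\Oo)$ for the integral cusp forms. The integral minimal compactification and the $q$-expansion principle (\cite{La13,La12}, \cite[Section 8.4]{Hi04}) give the following standard facts.
\begin{enumerate}
\item[(Q1)] $\mS(\Oo)$ is a free $\Oo$-lattice in $\mS$. For holomorphic forms of any degree and of level prime to $\ell$, right translation at places prime to $\ell$ preserves integrality.
\item[(Q2)] There are a number field $E$ and an integer $N_0$ such that the graded ring of forms of level $\fM$ and its ideal of cusp forms have finitely generated models over $\Oo_E[1/N_0]$. For every $\ell\nmid N_0$ these models span the integral forms over $\Oo$.
\end{enumerate}

For $0\ne f\in\mS$ with $\mu(f)=0$ put
\begin{equation}\label{defc}
c(f)=\max_{f'\perp f}\mu(f-f')=-\min_{g\in\mS(\Oo)}\val\frac{\langle g,f\rangle}{\langle f,f\rangle}.
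\end{equation}
The two expressions agree because $f-xg\perp f$ exactly when $x^{-1}=\langle g,f\rangle/\langle f,f\rangle$. We say that $\ell$ is a \emph{congruence prime} for $f$ if $c(f)>0$.

\subsection{$L$-functions}
Let $\xi$ have type $w$ with $4n<w\le k$, and put
$$e=k-w,\qquad m=w-2n.$$
Let $S$ be a non-empty finite set of finite places of $F$, prime to $\ell$, outside which $\fM$ is trivial and $\xi$ is unramified. For $v\notin S$ and $g\in G(F_v)$ let $\nu(g)$ be the index ideal of $\Oo_{K,v}^{2n}$ in $\Oo_{K,v}^{2n}+\Oo_{K,v}^{2n}g$, and put $\Xi_v(g)=\xi(\nu(g))\,{\rm N}\nu(g)^{-w/2}$. The product of the $\Xi_v$ is integrable since $w>4n$. By \cite[Sections 19, 20]{Sh00} an eigenform $f$ satisfies
\begin{equation}\label{euler}
\int_{G(\A^S_{\rm f})}\prod_{v\notin S}\Xi_v(g_v)\,f(xg^{-1})\,dg=\frac{L^S(w/2,f,\xi;{\rm st})}{\Delta^S}f(x),
\end{equation}
where $\Delta^S=\prod_{j=0}^{2n-1}L^S(w-j,\xi|_{\A^\times}\chi_K^j)$. Here the standard $L$-function has Shimura's normalization, as in \cite{BK}. Its Euler product converges absolutely at $w/2$, so the value is not zero.

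\begin{definition}\label{defb}
With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, set
$$\La(f,\xi)=\prod_{j=0}^{n-1}\big(\Gamma_\C(w-n-j)\Gamma_\C(k-n-j)\big)^d\cdot\frac{L^S(w/2,f,\xi;{\rm st})}{\langle f,f\rangle}$$
and $b(f,\xi)=-\val\La(f,\xi)-\mu(f)-\mu'(f)$. We suppress $S$ from the notation.
\end{definition}

\begin{rem}\label{compare}
The terms $\mu,\mu'$ make $b(f,\xi)$ independent of the scaling of $f$. In \cite{BK} one has $t=-w$, and the quantity in Theorem 4.3 there is, up to a unit, the conjugate of the completed $L$-value at $2n-w/2$ divided by our $\langle f,f\rangle$. By the functional equation it has the same valuation as $\La(f,\xi)$ when the Euler factors at $S$ are trivial. This is the case for all the characters used in our converse. In general the two differ by Euler factors at $S$. We do not use this comparison.
\end{rem}

\section{An inner product relation}

Let $\Xi_v$ be the characteristic function of $\mK_v$ for $v\in S$, let $\Xi_\infty(g)=j(g,i)^{-k}\det((gi+i)/2i)^{-k}$, and put $\Xi=\prod_v\Xi_v$. With $f_i$ an orthogonal basis of eigenforms of $\mS$, define
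$$\mathbf P(g_1,g_2)=\sum_{\gamma\in G(F)}\Xi(g_2^{-1}\gamma g_1),\qquad \mathbf K(g_1,g_2)=\sum_i\La(f_i,\xi)f_i(g_1)\ov{f_i(g_2)}.$$
At each infinite place $\Xi_\infty$ is the lowest weight matrix coefficient of an integrable holomorphic discrete series. Up to a power of $2$ its formal degree is $\pi^{-n^2}\prod_{j=0}^{n-1}\Gamma(k-j)/\Gamma(k-n-j)$ (Hua's integral). Hence $\mathbf P$ is cuspidal in each variable, and \eqref{euler} gives
\begin{equation}\label{KP}
\mathbf K\sim C^d\Delta^S\,\mathbf P,\qquad C=\pi^{-n(k+w-2n+1)}\prod_{j=0}^{n-1}\Gamma(w-n-j)\Gamma(k-j).
\end{equation}
We compute $\mathbf P$ in two ways.

\subsection{Eisenstein series}
The first is the doubling method of Garrett, B\"ocherer, Piatetski-Shapiro and Rallis, for which we refer to \cite{Sh97}.

\begin{prop}\label{eis}
The Fourier coefficients $\sum_i\La(f_i,\xi)a_{f_i}(h_1,q_1)\ov{a_{f_i}(h_2,q_2)}$ of $\mathbf K$ lie in $\Oo$.
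\end{prop}

\begin{proof}
For $g\in G$ let $\tilde g\in G_{2n}$ have lower half $\left[\begin{smallmatrix}a_g&1&b_g&0\\c_g&0&d_g&-1\end{smallmatrix}\right]$. The map $g\mapsto P_{2n}\tilde g$ is an open immersion into $P_{2n}\backslash G_{2n}$. Define $\Phi=\prod\Phi_v$ on $G_{2n}(\A)$ with
$$\Phi(pg)=\xi(\det d_p)^{-1}|\det d_p|_K^{-w/2}\Phi(g)$$
as follows. At infinity it is $j(g,i)^{-w}$, and outside $S$ it is $1$ on $G_{2n}(\Oo_{F,v})$. For $v\in S$ it is supported on the image of $\mK_v$, with $\Phi_v(\tilde g)=1$ for $g\in\mK_v$. Then $\Phi_v(\tilde g)=\Xi_v(g)$ at all finite places. The series
$$D(g)=\Big(\pi^{-n(2w-2n+1)}\prod_{j=0}^{2n-1}\Gamma(w-j)\Big)^d\Delta^S\sum_{\gamma\in P_{2n}(F)\backslash G_{2n}(F)}\Phi(\gamma g)$$
converges absolutely.

We claim that $D$ is integral. For $v\in S$ the section $\Phi_v$ is a finite sum of right translates of $\Oo$-valued sections supported in the big Bruhat cell. By (Q1) we may replace $\Phi_v$ by one of these. Every Fourier coefficient $a(T,q)$ is then a product of local integrals, and those at $S$ lie in $\Oo$. The others are given in \cite[Sections 13, 18]{Sh97}. The archimedean one vanishes unless $T>0$, in which case $a(T,q)$ is zero or an $\Oo$-multiple of
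$${\rm N}_{F/\Q}(\det T)^{w-2n}\prod_{v\notin S}g_v(\xi(\varpi_v)q_v^{-w}),\qquad g_v\in\Z[X].$$
Only the places $v\mid\ell$ matter. There $T$ is integral, and with $o=\ord_v\det T$ the Siegel series satisfies $g_v(X)=\pm(q_v^{2n}X)^og_v(q_v^{-4n}X^{-1})$ \cite[Sections 2, 3]{Ik}. So
$$q_v^{o(w-2n)}g_v(\xi(\varpi_v)q_v^{-w})\sim g_v(\xi(\varpi_v)^{-1}q_v^{w-4n})\in\Oo,$$
which proves the claim.

Now consider $D$ at $p_{\diag(q_1,q_2)}$ as a function of $Z=\left[\begin{smallmatrix}Z_1&0\\Y&Z_2\end{smallmatrix}\right]$. As $S\neq\emptyset$, only the cosets of the $\tilde\gamma$ with $\gamma\in G(F)$ contribute. Up to a unit independent of $\gamma$, the term of $\tilde\gamma$ in the sum is
$$\Xi_{\rm f}(p_{q_2}^{-1}\gamma p_{q_1})\det\big(Y+a_\gamma Z_1+b_\gamma+Z_2(c_\gamma Z_1+d_\gamma)\big)^{-w}.$$
Apply $\det((2\pi i)^{-1}\partial/\partial Y)^e$ and set $Y=0$. This preserves integrality of the Fourier coefficients. By Cayley's identity it replaces the exponent $-w$ by $-k$ and multiplies each term by $\pm((2\pi i)^{-ne}\prod_{j=0}^{n-1}\Gamma(k-j)/\Gamma(w-j))^d$. After the substitution $Z_2\mapsto-Z_2^*$ we obtain a unit times $C^d\Delta^S\mathbf P$ at $(p_{q_1},p_{q_2})$. Now use \eqref{KP}.
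\end{proof}

\subsection{Theta series}\label{theta}
For the rest of this section assume that $4\mid w$, $\ell>k+1$ and $\xi$ is anticyclotomic. Assume also that each $v\in S$ splits as $\fp\ov\fp$, and that $\xi_\fp$ has conductor exponent $c_v>\ord_v\fM$.

Call a hermitian lattice $\Lambda$ \emph{even} if $(x,x)\in\fd_F^{-1}$ for all $x\in\Lambda$, and \emph{unimodular} if it equals $\Lambda^\sharp=\{x:(x,\Lambda)\subset\fd_K^{-1}\}$. Locally an even unimodular lattice of even rank is a sum of hyperbolic planes, and so is determined by its rank \cite{Ja}. Let $V=K^w$ with the form $x^*y$, and $H=\U(V)$. This space is split at all finite places. Fix an even unimodular $L_4\subset K^4$ equal to $\Oo_K^4$ away from $D_K$, and put $L=L_4^{w/4}$.

Let $\omega$ be the Weil representation of $G\times H$ on Schwartz functions on $V^n$, normalized by $\omega(p_q,h)\varphi(x)=\xi(\det q)^{-1}|\det q|_K^{w/2}\varphi(h^{-1}xq)$. At a split place, a basis of $L_{4,\fp}$ and a partial Fourier transform identify it with the action
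\begin{equation}\label{linear}
\omega(g,h)\varphi(X)=\xi_\fp(\det g)^{-1}|\det g|^{w/2}|\det h|^{-n}\varphi(h^{-1}Xg)
\end{equation}
of $\GL_{2n}\times\GL_w$ on functions on $\Mat_{w\times2n}(F_v)$. Under this identification $1_{L^n}$ becomes the characteristic function of the integral matrices, and $\Oo$-valued functions correspond if $v\nmid\ell$. Write $X=\left[\begin{smallmatrix}X_1\\X_2\end{smallmatrix}\right]$ with $X_1$ square.

For $v\notin S$ let $\varphi_v=1_{L_v^n}$ and let $J_v$ be the stabilizer of $L_v$. For $v\in S$ let $\varphi_v(X)=\xi_\fp(\det X_1)$ if $X_1\in\mK_v$ and $X_2$ is integral, and $\varphi_v(X)=0$ otherwise. Let $J_v$ consist of the $j=\left[\begin{smallmatrix}j_{11}&j_{12}\\j_{21}&j_{22}\end{smallmatrix}\right]\in\GL_w(\Oo_{F,v})$ with $j_{11}\in\mK_v$ and $j_{12}\equiv0\pmod{\varpi_v^{c_v}}$. Put $J=\prod J_v$ and $\xi_J(j)=\prod_{v\in S}\xi_\fp(\det j_{11})$. Then $\varphi_{\rm f}=\prod\varphi_v$ is fixed by $\mK$, and $J$ acts on it by $\xi_J^{-1}$.

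Let $\mP$ be the space of polynomials on $V^n\otimes\mathbf R$ spanned by the $H(F_\infty)$-translates of the $e$th power of the conjugate of the top $n\times n$ minor. It is irreducible, of highest weight $(e^n,0^{w-n})$ or its dual at each place. Give it the inner product in which the monomials $\ov x^\alpha$ are orthogonal of square norm $\alpha!$. For $P\in\mP$ the function $P(x)e^{-2\pi\tr x^*x}$ is a lowest weight vector of weight $k$ \cite{KV}. Let $\varphi_P$ be its product with $\varphi_{\rm f}$, and put
$$\theta(g,h;P)=\sum_{x\in V^n}\omega(g,h)\varphi_P(x).$$
We call this series an \emph{integral theta series} if $h_\ell\in J_\ell$ and $P$ has coefficients in $\Oo$. It is then an integral form in $g$.

\subsection{Inner product}
Let $A$ be the space of functions $a:H(\A_{\rm f})\to\mP$ with $a(\gamma hj)=\xi_J(j)\gamma a(h)$ for $\gamma\in H(F)$ and $j\in J$. Let $A(\Oo)$ consist of those for which $a(h)$ has coefficients in $\Oo$ whenever $h_\ell\in J_\ell$. Choose representatives $h$ of $H(F)\backslash H(\A_{\rm f})/J$ with $h_\ell=1$. Their stabilizers $\Gamma_h\subset\GL_w(K)$ have order prime to $\ell$, since $[K(\mu_\ell):K]>w$. Define
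$$[a,a']=\sum_h\frac{(a(h),a'(h))}{\#\Gamma_h},\qquad\Theta(a)=\sum_h\frac{\theta(\cdot,h;a(h))}{\#\Gamma_h}.$$
Thus $\Theta(A(\Oo))$ is the $\Oo$-span of the integral theta series.

\begin{prop}\label{rallis}
The map $\Theta$ sends $A$ onto $\mS$. There is a non-zero $\kappa\in\Oo$ with $\kappa\sim\dim\mP\cdot\prod_{j=1}^mL(1-j,\chi_K^j)$ such that the adjoint $\Theta^*$ satisfies
$$\Theta\Theta^*f=\kappa\,\La(f,\xi)\langle f,f\rangle\,f$$
for every eigenform $f$.
\end{prop}

\begin{proof}
We have $\langle\omega(g)\varphi_P,\varphi_P\rangle=\|\varphi_P\|^2\Xi(g)$. At split places this follows from \eqref{linear}, at the other finite places from the Cartan decomposition, and at infinity from the lowest weight property. As $w>4n$, the Siegel--Weil formula \cite{We} applies on $G_{2n}$. Its section at $v\in S$ has compact support on the open dense orbit and hence vanishes off it. Rallis's unfolding (see \cite{Li}) therefore gives, for the probability measure,
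$$\int_{H(F)\backslash H(\A)}\theta(g_1,h;P)\ov{\theta(g_2,h;P)}\,dh=\|\varphi_P\|^2\,\mathbf P(g_1,g_2).$$
Since $\mathbf P$ is cuspidal, so are the theta series. Summing over an orthonormal basis of $\mP$, we find that the kernel of $\Theta\Theta^*$ is a unit times
$$\dim\mP\cdot\sum_h(\#\Gamma_h)^{-1}\cdot\pi^{-nde}\prod_{v\in S}\|\varphi_v\|^2\cdot\mathbf P.$$
The mass of $L$ is $\sim\prod_{j=1}^wL(1-j,\chi_K^j)$ \cite{GHY}, and $L(1-j,\chi_K^j)\sim\pi^{-jd}L(j,\chi_K^j)$. Counting points on a Grassmannian gives
$$[\GL_w(\Oo_{F,v}):J_v]\,\|\varphi_v\|^2\sim\prod_{j=m+1}^w(1-q_v^{-j})\qquad(v\in S).$$
So the factors with $j>m$ combine with $\pi^{-nde}$ to give $C^d\Delta^S$ up to a unit. By \eqref{KP} the kernel is $\kappa\mathbf K$. Each $L(1-j,\chi_K^j)$ with $j<\ell-1$ lies in $\Oo$ \cite{DR}. Surjectivity follows because no $\La(f,\xi)$ vanishes.
\end{proof}

\section{Congruence}

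The passage from Proposition \ref{eis} to congruences is Katsurada's argument \cite{Ka08}.

\begin{thm}\label{suff}
Let $K/F$ be any CM extension and $\ell\nmid2D_K$. Let $f\in\mS_{n,k}(\fM)$ be an eigenform with $\mu(f)=0$, and $\xi$ a Hecke character of type $w$ with $4n<w\le k$. Let $S\ne\emptyset$ be prime to $\ell$ and contain the places dividing $\fM$ or the conductor of $\xi$. Then $b(f,\xi)\le c(f)$.
\end{thm}

\begin{proof}
Include $f$ in the basis $f_i$, and choose $(h,q)$ with $\val\ov{a_f(h,q)}=\mu'(f)$. The $(h,q)$-coefficient of $\mathbf K$ in the second variable is a form $g\in\mS(\Oo)$ with $\langle g,f\rangle/\langle f,f\rangle=\La(f,\xi)\ov{a_f(h,q)}$. Apply \eqref{defc}.
\end{proof}

\section{Arithmetic properties of theta lifts}

From now on every prime dividing $\fM$ splits in $K$. We make some choices which depend only on $K$, $n$ and $\fM$. Fix a split place $v_0\nmid2\fM$, and let $S_0$ consist of $v_0$ and the divisors of $\fM$. Fix an anticyclotomic character $\eta$ of type $4$ unramified outside $v_0$. Fix also an anticyclotomic $\chi_0$ of finite order, unramified outside $S_0$, whose conductor exponent at each $v\in S_0$ exceeds $1$, $\ord_v\fM$ and that of $\eta$. Both exist because a small open compact subgroup of $\U(1)(\A_{\rm f})$ meets $\U(1)(F)$ trivially. The characters
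$$\xi_w=\eta^{w/4}\chi_0$$
satisfy the conditions of Section \ref{theta} with $S=S_0$. Let $r_0$ be the number of finite places ramified in $K/F$, and $e_0=4(4nr_0+1)$. We call $w$ \emph{admissible} if $4\mid w$ and $0\le k-w<e_0$.

\subsection{The image of the theta lift}

\begin{prop}\label{span}
There is a constant $k_0=k_0(K,n,\fM)$ such that $\Theta(A(\Oo))=\mS(\Oo)$ whenever $k\ge k_0$, $\ell>2k$, $w$ is admissible and $\xi=\xi_w$.
\end{prop}

\begin{proof}
Choose $k_1>2n$ divisible by $4$ with $\eta^{k_1/4}$ unramified. For multiples $w'$ of $k_1$ consider the theta series of rank $w'$ formed with $\eta^{w'/4}$, with $P=1$, and with $1_{L^n}$ at every finite place. They have weight $w'$ and full level.

These series have no common zero on the Baily--Borel compactification. Indeed, by the Siegel--Weil formula their span contains the Siegel Eisenstein series of weight $w'$. This has the form $\sum_\gamma t_\gamma^{w'/k_1}$, where the $t_\gamma$ are the terms of the series of weight $k_1$. Convergence is uniform on Siegel sets, so the value at a boundary point has the same form. The term of $\gamma=1$ is a non-zero constant on each component, and the power sums of a non-zero absolutely summable sequence cannot all vanish.

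Choose finitely many of these series, $\theta_1,\dots,\theta_s$, with no common zero. The ring of complex forms of level $\fM$ is finite over $\C[\theta_1,\dots,\theta_s]$. After enlarging $E$ and $N_0$, its model in (Q2) is finite over $B=\Oo_E[1/N_0][\theta_1,\dots,\theta_s]$. Fix $e<e_0$. The model of $\bigoplus_{4\mid w,\,w>4n}\mS_{n,w+e}(\fM)$ is then a finitely generated $B$-module. By Proposition \ref{rallis}, each homogeneous generator is a $\ov\Q$-linear combination of series $\theta(\cdot,h;P)$ attached to some $\xi_w$, with $P$ algebraic. Only finitely many coefficients, $h$ and $P$ occur, and they are all integral once $\ell$ exceeds a constant.

Finally, the product of $\theta_i$ with an integral theta series for $\xi_w$ is an integral theta series for $\xi_{w+w'}$, where $w'$ is the rank of $\theta_i$. This is because the tensor product of the two Schwartz functions is the one prescribed for $K^w\oplus K^{w'}$. So for large $\ell$ the integral theta series span $\mS(\Oo)$ in all these weights at once.
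\end{proof}

\subsection{The kernel of the theta lift}
We say that an irreducible automorphic representation $\sigma$ of $H$ \emph{occurs in} $a\in A$ if it lies in the representation generated by the coordinates of $a$. Part (ii) of the next lemma is due to Howe at odd unramified places. We adapt the proof given by Nebe, Rains and Sloane for Clifford--Weil groups \cite[Chapter 5]{NRS}, which works at every place.

\begin{lemma}\label{local}
Let $W$ be a skew-hermitian space of dimension $2n$ over $K_v$. Let $\omega_W$ be the Weil representation of $\U(W)\times H(F_v)$, with trivial splitting character for $H$.
\begin{enumerate}[(i)]
\item If $v\in S$, the $\xi_J^{-1}$-eigenspace of $J_v$ in $\omega_W$ is spanned by the $G(F_v)$-translates of $\varphi_v$. Restriction to $X_2=0$ is injective on it.
\item If $v\notin S$ is finite, the space of $J_v$-invariants is zero unless $W$ is split. In that case it is spanned by the $G(F_v)$-translates of $\varphi_v$.
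\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ lie in the eigenspace and $\varphi(X)\ne0$. Let $U$ be the intersection of the column space of $X$ with $\Oo_{F,v}^w$. Suppose that $U$ does not project onto the first $2n$ coordinates. Then some integral linear form $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1$ primitive and $\lambda_2\equiv0\pmod{\varpi_v}$ kills $U$. Choose $y\in\Oo_{F,v}^{2n}\oplus0$ with $\lambda(y)=1$, and a unit $1+z$ with $\varpi_v^{c_v-1}\mid z$ and $\xi_\fp(1+z)\neq1$. The element $1+zy\lambda$ lies in $J_v$, fixes $X$ and has $\xi_J\ne1$, which is a contradiction.

So $X_1$ is invertible and $X_2X_1^{-1}$ is integral. For such $X$ the lower unipotent part of $J_v$ gives $\varphi(X)=\varphi(X_1,0)$. This function of $X_1$ has compact support in $\GL_{2n}(F_v)$ and transforms by $\xi_\fp\circ\det$ under $\mK_v$ on the left. Both claims follow.

(ii) Put $r=w/2\ge2n+2$. Scaling the form on $V_v$ by a purely imaginary generator of $\fd_K$ identifies $J_v$ with $G_r(\Oo_{F,v})$. The inverse scaling makes $W$ hermitian, and $\omega_W$ is realized on functions on $W^r$. Let $\varphi$ be invariant. The unipotent elements force $\varphi$ to be supported on the set $\mathcal E$ of tuples which span an even module. Choose an even lattice $\Lambda_0$ so small that $\varphi$ is a function on $(\Lambda_0^\sharp/\Lambda_0)^r$. By invariance under $\GL_r(\Oo_{K,v})$, the value $\varphi(x)$ depends only on the lattice generated by $\Lambda_0$ and $x$. By M\"obius inversion $\varphi$ is a combination of the functions $1_{\Lambda^r}$ with $\Lambda\supset\Lambda_0$ even.

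Let $\mathcal F$ be the Fourier transform followed by multiplication by $1_{\mathcal E}$. Then $\varphi$ is an eigenvector of $\mathcal F$ with eigenvalue of absolute value $1$. On the other hand,
$$\mathcal F1_{\Lambda^r}=[\Lambda^\sharp:\Lambda]^{-r/2}\,1_{\mathcal E\cap(\Lambda^\sharp)^r}=[\Lambda^\sharp:\Lambda]^{-r/2}n_\Lambda1_{\Lambda^r}+\cdots,$$
where the dots involve larger even lattices and $n_\Lambda$ is the sum of the M\"obius function $\mu(\Lambda,\Lambda')$ over even $\Lambda'\supset\Lambda$. For $\fp\mid v$ let $s_\fp\le2n$ be the $\fp$-rank of $\Lambda^\sharp/\Lambda$. The M\"obius function vanishes unless $\Lambda'/\Lambda$ is semisimple, and the $q$-binomial theorem gives
$$|n_\Lambda|\le\prod_{\fp\mid v}\prod_{i=0}^{s_\fp-1}(1+q_\fp^i)\le\prod_{\fp\mid v}q_\fp^{s_\fp(s_\fp+1)/2}\le[\Lambda^\sharp:\Lambda]^{(2n+1)/2}.$$
So $\mathcal F$ is triangular, and its diagonal entries have absolute value less than $1$ except at unimodular $\Lambda$, where $\mathcal F1_{\Lambda^r}=1_{\Lambda^r}$. Hence $\varphi$ is a combination of the $1_{\Lambda^r}$ with $\Lambda$ even unimodular. Such lattices exist only if $W$ is split, and then they form one $\U(W)$-orbit. For the standard one, $1_{\Lambda^r}$ is a partial Fourier transform of $\varphi_v$.
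\end{proof}

\begin{prop}\label{kernel}
Let $\sigma$ occur in an element of $\ker\Theta$. Then $s=(m+1)/2$ is not the rightmost pole of the partial standard $L$-function of $\sigma$, taken in the unitary normalization.
\end{prop}

\begin{proof}
By Jiang and Wu \cite[Section 3]{JW}, a rightmost pole at $(\dim V+1)/2-n$ implies that $\sigma$ has a non-zero global theta lift to $\U(W)$, for some skew-hermitian $W$ of even dimension at most $2n$. By the tower property we may take $\dim W=2n$. Then the given $a\in\ker\Theta$ pairs non-trivially with the theta kernel of some Schwartz function. We may project that function to the type $\xi_J^{-1}$ under $J$ and $\mP$ under $H(F_\infty)$.

If $W$ has signature $(p,p')$ at an infinite place, every highest weight of $\U(w)$ in the Fock model has at least $m$ entries equal to $\pm(p-p')/2$ \cite{KV}. The highest weight of $\mP$ has at most $n<m$ non-zero entries, so $p=p'$. Moreover the $\mP$-isotypic part is generated under the Lie algebra of $G$ by our lowest weight vectors \cite{KV}. By Lemma \ref{local} and the Hasse principle $\U(W)=G$, and the Schwartz function lies in the $G$-module generated by the $\varphi_P$. Hence $\Theta(a)\ne0$, a contradiction.
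\end{proof}

\section{Galois representations and Selmer groups}

From now on $k\ge k_0$, $\ell>2k$ and $w$ is admissible. We enlarge $k_0$ so that it exceeds $D_K$, $8n+2e_0$, $q_v^{2n}$ for $v\in S_0$, and $q_v^{e_0}$ for $v$ ramified in $K/F$. We write $\epsilon$ for the cyclotomic character, with Hodge--Tate weight $-1$, and $\tau_j=1\oplus\epsilon^{-1}\oplus\dots\oplus\epsilon^{1-j}$. A bar over a representation denotes its semisimplified reduction.

\subsection{Galois representations}
Let $\sigma$ occur in $A$. It has a base change $\Pi=\boxplus_i\pi_i[d_i]$ to $\GL_w(\A_K)$, where $\pi_i$ is unitary cuspidal and $\pi_i[d_i]$ is the associated discrete representation. The base change is compatible with $\sigma$ at all split and all unramified places (\cite[Corollaire 5.3]{Lab}, \cite{MW}; see \cite{Shin} for $F=\Q$). By \cite[Theorem 2.1.1]{BLGGT} there is attached to $\Pi|\det|^{(1-m)/2}$ a semisimple representation
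$$\rho_\sigma=\bigoplus_ir_i\otimes\tau_{d_i}$$
of $G_K$ with the following properties.
\begin{enumerate}
\item[(G1)] Each $r_i$ is pure of weight $m-d_i$, and $\rho_\sigma^c\cong\rho_\sigma^\vee\epsilon^{1-m}$.
\item[(G2)] It is unramified outside $S$, $\ell$ and the places ramified in $K/F$. It satisfies local-global compatibility at split places prime to $\ell$.
\item[(G3)] It is crystalline above $\ell$. At each embedding of $K$ its weights are distinct. They are $0,\dots,m-1$, together with $n$ weights in $[-n-e,-1]$ and $n$ weights in $[m,m+n+e-1]$.
\end{enumerate}
These weights are in the Fontaine--Laffaille range. In particular $\ov\rho_\sigma$ is multiplicity free.

At a split place $v\notin S$ prime to $\ell$, each integral spherical Hecke operator of $H$ acts on $\varphi_v$ as an integral Hecke operator of $G$. On Satake parameters this is the unramified theta correspondence: one twists by $\xi^{\pm1}$, possibly dualizes, and adjoins the parameters of the trivial representation of $\GL_m$. So if $f$ is an eigenform and $\sigma$ occurs in $\Theta^*f$, geometric Frobenius has the eigenvalues $1,q_v,\dots,q_v^{m-1}$ on $\rho_\sigma$. The eigenvalue $1$ and (G1) give an index $i$ with $d_i\ge m>w/2$ and $d_i\equiv m\pmod2$. Thus $\pi_i$ is a character. At most $2n<m$ eigenvalues lie outside this summand, so $\pi_i$ is trivial at every such $v$, and hence trivial. Therefore
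$$\rho_\sigma=\rho_{f,\xi}\oplus\tau_m,$$
where $\rho_{f,\xi}$ is the $2n$-dimensional Galois representation of $f$, up to twist and duality.

\begin{definition}\label{balanced}
The form $f$ is \emph{balanced} at $\ell$ if each irreducible constituent of $\ov\rho_{f,\xi}$ has as many negative as positive Fontaine--Laffaille weights, counted over all embeddings of $K$.
\end{definition}

By (G3) this holds if $\ov\rho_{f,\xi}$ is irreducible. It does not depend on $\xi$, since a twist preserves the division of the weights at an embedding into the lower $n$ and the upper $n$.

Let $v\in S$, and let $y\in\GL_m(F_v)$ have integral inverse. The cosets in $J_v\diag(1,y)J_v/J_v$ have representatives $\left[\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right]$. Summing over them defines commuting operators $U_y$, which preserve $A(\Oo)$. The representatives fix every $X$ with $X_2=0$. So by Lemma \ref{local}(i), $U_y$ is a scalar on the eigenspace considered there, and hence so is its adjoint. It follows that $U_y$ preserves $\ker\Theta$ and is a scalar on $\Theta^*\mS$. For $y=\varpi_v^{-1}$ this scalar is a power of $q_v$.

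\begin{lemma}\label{atS}
Let $\fp\mid v\in S$, and let $\sigma$ occur in a joint eigenvector of the $U_y$ on which $U_{\varpi_v^{-1}}$ acts by a unit. Then $\rho_\sigma|_{G_\fp}=\rho'\oplus\rho''$, where $\rho''$ is unramified of dimension $m$ and $\rho'$ has no unramified constituent. The reductions of the $U_y$-eigenvalues determine $\ov\rho''$. If $v\nmid\fM$, inertia acts on $\rho'$ through $\xi_\fp^{\pm1}$. If $v\in S_0$, then $\ov\rho'$ has no unramified constituent.
\end{lemma}

\begin{proof}
By Jacquet's lemma \cite[Section 4.1]{Ca} the eigenvector has non-zero image in the Jacquet module for $\GL_{2n}\times\GL_m$. So $\sigma_v$ embeds in a representation induced from an irreducible $\sigma'\otimes\sigma''$. Here $\sigma''$ is spherical, with Hecke eigenvalues those of the $U_y$ up to powers of $q_v^{1/2}$, and a twist of $\sigma'$ by $\xi_\fp^{\pm1}$ has a $\mK_v$-fixed vector. Any character in the cuspidal support of that twist has conductor exponent at most $\ord_v\fM<c_v$. So the cuspidal support of $\sigma'$ contains no unramified character, and the induced representation is irreducible. All claims but the last now follow from (G2).

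If the reduction of an irreducible constituent of $\rho'$ had an unramified constituent, inertia would act on it through an $\ell$-group. A generator would have eigenvalues of order dividing $q_v^i-1$ for some $i\le2n$. For $v\in S_0$ we have $\ell>q_v^{2n}$, so the constituent would be unramified.
\end{proof}

\begin{lemma}\label{choosew}
For every eigenform $f$ there is an admissible $w$ such that, at each place $\fp\mid v$ ramified in $K/F$, we have $H^0(K_\fp,\ov\rho_{f,\xi_w}^\vee(1))=0$ and $\val L_v(w/2,f,\xi_w;{\rm st})\ge0$.
\end{lemma}

\begin{proof}
The first condition holds if none of the $2n$ eigenvalues of a fixed Frobenius lift is $1$. The second holds if none of the $2n$ numbers $x_i$ in $L_v=\prod(1-x_i)^{-1}$ reduces to $1$. As $\eta(\fp)=\pm1$, replacing $w$ by $w+4$ multiplies each of these $4n$ quantities by $\pm q_v^{\pm2}$. Since $\ell>q_v^{e_0}$, each excludes at most one of the $4nr_0+1$ admissible values.
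\end{proof}

\subsection{Selmer groups of twists}
Assume that $f$ is balanced and $\ell\nmid h_K$, and fix $w$ as in Lemma \ref{choosew}. Write $M=\ov\rho_{f,\xi_w}=\bigoplus M_i$, with the $M_i$ absolutely irreducible over a finite field $\F$, and put $M'=M^\vee(1)$. Let $\Sigma$ be the set of places of $K$ above $S_0$, above $\ell$, or ramified over $F$. For $\fp\mid\ell$ let $\mL_\fp\subset H^1(K_\fp,M_i)$ be the space of Fontaine--Laffaille extensions. Its dimension is $\dim H^0(K_\fp,M_i)$ plus the number of negative weights at $\fp$ \cite[Lemma 2.4.2]{CHT}. Let $\Sel(M_i)$ consist of the classes which are unramified outside $\Sigma$ and lie in $\mL_\fp$ for $\fp\mid\ell$. Let $\Sel(M_i')$ be the dual Selmer group.

At the places of $\Sigma$ prime to $\ell$ we have $H^0(K_\fp,M')=0$, by Lemmas \ref{atS} and \ref{choosew}. So they contribute nothing to the Greenberg--Wiles formula \cite[Section 2.3]{DDT}. The places above $\ell$ contribute $d\dim M_i$, because $f$ is balanced, and the infinite places contribute $-d\dim M_i$. There are no global invariants, by Lemma \ref{atS}. Hence
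\begin{equation}\label{GW}
\dim\Sel(M_i)=\dim\Sel(M_i').
\end{equation}

\begin{prop}\label{twist}
There is an integer $r$ with the following property. For every $N\ge1$ there are a set $Q$ of at most $r$ places of $F$, split in $K$ and not below $\Sigma$, and a homomorphism $\alpha:G_K\to\Z/\ell^N$ with $\alpha^c=-\alpha$, such that:
\begin{enumerate}[(i)]
\item $\alpha$ is ramified exactly above $Q$, and vanishes on $G_\fp$ for $\fp\in\Sigma$;
\item for $\fq$ above $Q$ we have $q_\fq\equiv1\pmod\ell$, and $\Frob_\fq$ acts on $M$ by a scalar different from $1$;
\item if $\Lambda$ is a finite $\F[X]/(X^{\ell^N})$-module with $G_K$ acting by $(1+X)^\alpha$, then $X$ kills the group $\Sel_\Lambda$ of classes in $H^1(K,M\otimes\Lambda)$ which are unramified outside $\Sigma$ and $Q$ and lie in $\mL_\fp\otimes\Lambda$ for $\fp\mid\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: independence of cocycles.} By Lemma \ref{atS} some element $\varsigma$ of a wild inertia group above $v_0$ acts on $M$ by a scalar of odd order greater than $1$. It acts by the same scalar on $M'^c\cong M(m)$, and by its inverse on $M'$ and $M^c$. The weights of $M$ and $M(m)$ are disjoint by (G3), and together they lie in an interval of length $2(k-n)-1\le\ell-2$. So the constituents of $M$, $M'$, $M^c$ and $M'^c$ are pairwise non-isomorphic.

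Let $K'$ be the extension of $K(\mu_{\ell^\infty})$ cut out by these modules. As $\varsigma$ is central in $\Gal(K'/K)$, this group has no $H^1$ with values in any of them, so restriction to $G_{K'}$ is injective. For $u\in G_{K'}$, evaluate the classes in each $\Sel(M_i)$ and $\Sel(M_i')$ at $u$ and at $u^c$. The resulting vectors span
\begin{equation}\label{eval}
\bigoplus_i\big(\Hom(\Sel(M_i),M_i)\oplus\Hom(\Sel(M_i'),M_i')\big)^{\oplus2}
\end{equation}
over $\F$. Otherwise their span, a $G_K$-submodule, would be killed by a non-zero map to one constituent. Such a map is a non-zero class with trivial restriction to $G_{K'}$.

\emph{Step 2: a perfect pairing.} Choose cocycles representing the classes $x\in\Sel(M)$ and $y\in\Sel(M')$ linearly. The class of $x\cup y$ in $H^2(G_{K,\Sigma},\F(1))$ is locally trivial, and so it vanishes because $\ell\nmid h_K$. Choose cochains $z=z_{x,y}$ with $dz=x\cup y$, bilinearly in $x$ and $y$. For a commutator $\gamma=[u,u']$ with $u,u'\in G_{K'}$ one finds
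$$z(\gamma)=\langle x(u'),y(u)\rangle-\langle x(u),y(u')\rangle.$$
Put $B_\gamma(x,y)=z(\gamma)+z(\gamma^c)$. This pairing has rank at most $4\dim M=8n$. By \eqref{eval} the $\F$-span of the $B_\gamma$ contains every pairing $\langle\phi x,\phi'y\rangle$, where $\phi$ and $\phi'$ are linear maps to $M$ and $M'$ respecting the decomposition by $i$. By \eqref{GW} it therefore contains a perfect pairing.

Let $B_{\gamma_1},\dots,B_{\gamma_r}$ be a basis of this span. The polynomial $\det(\sum n_jB_{\gamma_j})$ is non-zero and has degree at most $8n<\ell$ in each $n_j$. So there are $n_j\in\Z$ for which $B=\sum n_jB_{\gamma_j}$ is perfect. Discard the indices with $\ell\mid n_j$. Nothing so far depends on $N$.

\emph{Step 3: the character.} The elements $\varsigma$ and $\gamma_j$ act trivially on the field $K_N=K(\mu_{\ell^N},(\Oo_{K,\Sigma}^\times)^{1/\ell^N})$. Take a finite Galois extension of $F$ containing $K_N$ through which our modules and cochains factor. Choose primes $\fq_j\notin\Sigma$ of degree one, above distinct unramified rational primes, with Frobenius $\varsigma\gamma_j$ in this extension. They split in $K_N$, and $\ell\nmid h_K$. So class field theory gives $\alpha_j:G_K\to\Z/\ell^N$ which is surjective on inertia at $\fq_j$, unramified elsewhere, and zero on $G_\fp$ for $\fp\in\Sigma$. Normalize $\alpha_j$ modulo $\ell$ to be the tame character on inertia, using one fixed isomorphism $\mu_\ell\cong\Z/\ell$. Then $\alpha=\sum n_j(\alpha_j-\alpha_j^c)$ satisfies (i) and (ii). Modulo $\ell$ it is $n_j$ times the tame character at both $\fq_j$ and $\ov\fq_j$.

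\emph{Step 4: reciprocity.} Let $x+Xx_1$ be a cocycle representing an element of $\Sel_{\F[X]/(X^2)}$. By (ii) the local cohomology of $M$ and $M'$ vanishes above $Q$, so $x\in\Sel(M)$. We have $dx_1=-\alpha\cup x$. Hence for $y\in\Sel(M')$ the cochain $x_1\cup y-\alpha\cup z$ is a $2$-cocycle with values in $\F(1)$. Its local invariants vanish at $\Sigma$, by (i) and the orthogonality of the local conditions. They also vanish wherever it is unramified.

At $\fq_j$ write $y=dy_0$ on the subgroup generated by $\varsigma$ and $\gamma_j$. The local class is then $-\alpha\cup(z+x\cup y_0)$. The cochain $z+x\cup y_0$ is a homomorphism on that subgroup. It kills $\varsigma$, which has order prime to $\ell$, so its value at Frobenius is $z(\gamma_j)$. Thus the invariant at $\fq_j$ is $n_jz(\gamma_j)$, up to a universal sign. In the same way it is $n_jz(\gamma_j^c)$ at $\ov\fq_j$. The sum of the invariants is zero, so $B(x,y)=0$ for all $y$. Hence $x=0$ in $\Sel(M)$.

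Finally we may assume $\Lambda=\F[X]/(X^i)$ with $i\ge2$. Since $H^0(K,M)=0$, we have $\Sel_\Lambda[X^2]=\Sel_{\F[X]/(X^2)}$, and we have just shown that $X$ kills this group. As $X$ is nilpotent, it kills $\Sel_\Lambda$.
\end{proof}

\section{The converse}

\begin{definition}
The prime $\ell$ is \emph{$k$-regular} if the following hold for $0\le j<k-2n$. No non-zero class in $H^1(K,\F_\ell(-j))$ is everywhere unramified, and $q_v^{j+1}\not\equiv1\pmod\ell$ for every $v$ ramified in $K/F$.
\end{definition}

For $j=0$ the first condition says that $\ell\nmid h_K$. For $j>0$ such classes are trivial at $\ell$. By Poitou--Tate duality they are dual to a subgroup of $H^2(\Oo_K[1/\ell],\F_\ell(j+1))$, which is a quotient of the finite group $K_{2j}(\Oo_K)$ \cite{So}. So \eqref{Kgroups} implies that $\ell$ is $k$-regular.

\begin{thm}\label{main}
Let $K/F$ be a CM extension, $n\ge1$, and $\fM$ an ideal of $\Oo_F$ all of whose prime factors split in $K$. There is a constant $k_0=k_0(K,n,\fM)$ with the following property. Let $k\ge k_0$ and let $\ell>2k$ be $k$-regular. Let $f\in\mS_{n,k}(\fM)$ be an eigenform with $\mu(f)=0$ which is balanced at $\ell$, for example one whose residual Galois representation is irreducible. Then for every $\delta>0$ there is an anticyclotomic character $\xi$, of some type $w$ with $4n<w\le k$ and of conductor prime to $\ell$ and divisible by $\fM$, such that
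$$c(f)-\delta<b(f,\xi)\le c(f).$$
Here $S$ is the support of the conductor. In particular $c(f)=\sup_\xi b(f,\xi)$, and $\ell$ is a congruence prime for $f$ if and only if $b(f,\xi)>0$ for some $\xi$.
\end{thm}

The upper bound is Theorem \ref{suff}. For the lower bound keep the notation of Proposition \ref{twist}. Let $\zeta$ be a primitive $\ell^N$th root of unity and $X=\zeta-1$. Let $\chi$ be the anticyclotomic character of $\ell$-power order for which $\xi=\xi_w\chi$ satisfies $\rho_{f,\xi}=\rho_{f,\xi_w}\otimes\zeta^\alpha$. We form $A$ and $\Theta$ with this $\xi$ and $S=S_0\cup Q$.

Let $\widetilde\T$ be the commutative $\Oo$-algebra generated on $A$ by the $U_y$ and by the spherical Hecke operators at split places outside $S$ and $\ell$. It preserves $A(\Oo)$ and both summands of $A=\ker\Theta\oplus\Theta^*\mS$. Through $\Theta$ it acts on $\mS$ by integral Hecke operators. Let $\lambda$ be its character on $f$, and $\varepsilon$ the idempotent of the local factor through which $\lambda$ factors. Every $\sigma$ occurring in $\varepsilon A$ has $\ov\rho_\sigma=M\oplus\ov\tau_m$ and satisfies the conclusions of Lemma \ref{atS}.

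\begin{lemma}\label{onto}
We have $\Theta(\varepsilon A(\Oo))=\varepsilon\mS(\Oo)$. If $f_1$ is a multiple of $f$ with $\mu'(f_1)=0$, then $f_1=\Theta(a')$ for some $a'$ with $[A(\Oo),a']\subset\Oo$.
\end{lemma}

\begin{proof}
Work modulo the maximal ideal of $\Oo$, where $\chi$ becomes trivial. For $v\in Q$ the function $\varphi_v$ becomes the characteristic function of the integral $X$ with $X_1\in\GL_{2n}(\Oo_{F,v})$. The sum of its translates over $\GL_w(\Oo_{F,v})/J_v$ is $q_v^{2nm}$ times the characteristic function of the integral matrices of rank $2n$ modulo $\varpi_v$. By M\"obius inversion this last function is
$$\sum_{i=0}^{2n}(-1)^iq_v^{i(i-1)/2}\sum_g1_{\Mat(\Oo_{F,v})}(Xg^{-1}),$$
where $g$ runs over $\mK_v\backslash\mK_v\diag(\varpi_v1_i,1_{2n-i})\mK_v$. By \eqref{linear} it is the image of the spherical function under an integral Hecke operator $E_v$ of $G$, a value of the Hecke polynomial. On an eigenform $f'$ this operator acts by $\det(1-q_v^j\rho_{f',\xi_w}(\Frob_\fq)^{\pm1})$ for some $j\in\Z$.

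By Proposition \ref{span} the reduction of $\Theta(A(\Oo))$ therefore contains that of $\prod_{v\in Q}E_v\cdot\mS(\Oo)$. By Proposition \ref{twist}(ii) each $E_v$ is invertible on $\varepsilon\mS(\Oo)$. Nakayama's lemma gives the first claim.

For the second, apply the same argument with the valuation $x\mapsto\val\ov x$. The conjugate of the eigenvalue of $E_v$ on $f$ is the analogous determinant at $\ov\fq$, which is also a unit. We obtain $a'$ whose complex conjugate has integral values, and this implies $[A(\Oo),a']\subset\Oo$.
\end{proof}

\begin{lemma}\label{operator}
There is an integer $C_0$, independent of $N$, such that for large $N$ some $t\in\varepsilon\widetilde\T$ kills $\ker\Theta$ and has $\val\lambda(t)=C_0\val X$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of a fixed coefficient field of $\rho_{f,\xi_w}$ with residue field $\F$. Let $\Oo_N$ be the ring of integers of a finite extension of it which contains $\zeta$ and over which all the $\rho_\sigma$ with $\sigma$ in $\varepsilon A$ are defined. Let $\T$ be the $\Oo_N$-algebra generated by the spherical operators on $\varepsilon A$. It is reduced, local and finite, and the traces of the $\rho_\sigma$ form a $\T$-valued pseudocharacter. Let $R$ be the image of $\T[G_K]$ in $\prod_\sigma{\rm End}(\rho_\sigma)$. Put $\Lambda=\Oo_N/\varpi$, and let $I$ be the kernel of $\lambda:\T\to\Lambda$. Modulo $I$ the pseudocharacter is the sum of the traces of the representations $\Lambda(-j)$ for $0\le j<m$ and $M_i\otimes\Lambda(\zeta^\alpha)$. List these as $\rho_0,\rho_1,\dots$, with $\rho_0$ trivial.

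Their reductions are distinct, so \cite[Theorem 1.4.4, Proposition 1.5.1, Theorem 1.5.5]{BC} give the following. The ring $R$ is a generalized matrix algebra with finite $\T$-modules $R_{ij}$ as entries, and $R_{ij}R_{ji}\subset I$ for $i\ne j$. Moreover, with $R'_{ij}=\sum_{l\ne i,j}R_{il}R_{lj}$, there are linear injections
\begin{equation}\label{ext}
\Hom_\T(R_{ij}/R'_{ij},\Lambda)\hookrightarrow{\rm Ext}^1_{R/IR}(\rho_j,\rho_i),
\end{equation}
and likewise over the residue field.

We claim that $X$ kills the right side of \eqref{ext} when $j=0$. An extension is a finite $R$-module, hence a subquotient of a lattice in a sum of copies of the $\rho_\sigma$. So it is Fontaine--Laffaille at $\ell$ and unramified outside $\Sigma$ and $Q$. If $\rho_i$ comes from $M$, the claim is Proposition \ref{twist}(iii).

Suppose that $\rho_i=\Lambda(-l)$ with $0<l<m$. The extension splits above $\ell$, since $\F(-l)$ has no invariants and no negative weights there. It is unramified at the places ramified in $K/F$, since $q_v^{l+1}\not\equiv1$. At $\fp$ above $S$, no $\ov\rho'$ in Lemma \ref{atS} contains a power of $\ov\epsilon$. For $S_0$ this is part of that lemma. For $Q$, the $U_y$-eigenvalues are congruent to those of $\Theta^*f$, so $\ov\rho''=\ov\tau_m$ and $\ov\rho'=M$, and we use Proposition \ref{twist}(ii). Hence as a $G_\fp$-module the extension is a subquotient of a lattice in a sum of the $\rho''$, and so it is unramified. By $k$-regularity the extension is trivial. This proves the claim.

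The ring $\Lambda$ is self-injective, so the claim gives $XR_{i0}\subset IR_{i0}+R'_{i0}$ for $i\ne0$. Iterate this $w$ times. Every product $R_{ii_1}R_{i_1i_2}\cdots R_{i_w0}$ that appears repeats an index, and therefore lies in $IR_{i0}$. So $Y=\bigoplus_{i\ne0}R_{i0}$ satisfies $X^wY\subset IY$.

By Nakayama's lemma $Y$ is generated by products, along paths with no repeated index, of lifts of generators of the $R_{ij}/R'_{ij}$. By the residual form of \eqref{ext}, the number of those generators is at most the dimension of $H^1(G_{K,\Sigma\cup Q},\Hom(\ov\rho_j,\ov\rho_i))$. Since $\#Q\le r$, this is bounded independently of $N$. So $Y$ has $g$ generators with $g$ independent of $N$. Put $C_0=wg$. The determinant trick gives $t\in\T$ with $tY=0$ and $t\equiv X^{C_0}\pmod I$. For large $N$ we have $C_0\val X<\val\varpi$, and then $\val\lambda(t)=C_0\val X$.

It remains to show that $t$ kills $\varepsilon\ker\Theta$. Let $\sigma$ occur in $\varepsilon A$, with $t$ non-zero on it. Then $Y$ acts by zero on $\rho_\sigma$, so $\rho_\sigma$ contains a character $\psi$ with trivial reduction. Its Fontaine--Laffaille weights are zero. Thus $\psi$ is unramified at $\ell$ and has finite $\ell$-power order. By (G1) it lies in a summand with $d_i\ge m>w/2$, and this summand contains $\psi\otimes\tau_m$. Above $S$ this subspace meets $\rho''$ for reasons of dimension, so $\psi$ is unramified there. It is unramified at the places ramified in $K/F$, because $\ell\nmid q_v-1$. As $\ell\nmid h_K$, we get $\psi=1$. Finally $d_i=m$, since $\rho'$ has no unramified constituent.

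So $\Pi=\mathbf 1[m]\boxplus\Pi'$ with $\Pi'$ on $\GL_{2n}$, and the partial $L$-function of $\sigma$ is the partial Euler product of
$$L(s,\Pi')\prod_{j=0}^{m-1}\zeta_K\big(s+\tfrac{m-1}2-j\big).$$
The first factor converges absolutely for ${\rm Re}(s)>n+\frac12$, and $m>2n$. So the rightmost pole is at $(m+1)/2$. By Proposition \ref{kernel}, $\sigma$ does not occur in $\ker\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Theta\Theta^*f=\vartheta f$, so that $\vartheta=\kappa\La(f,\xi)\langle f,f\rangle$ is a positive real number. Take $f_1=xf$ and $a'$ as in Lemma \ref{onto}. Then $\val\ov x=-\mu'(f)$, and $a'-\vartheta^{-1}\Theta^*f_1\in\ker\Theta$.

Let $g\in\mS(\Oo)$, and write $\varepsilon g=\Theta(a)$ with $a\in\varepsilon A(\Oo)$. By Lemma \ref{operator} the element $ta\in A(\Oo)$ lies in $\Theta^*\mS$, so it is orthogonal to $\ker\Theta$. Hence
$$\Oo\ni[ta,a']=\vartheta^{-1}\langle\Theta(ta),f_1\rangle=\frac{\ov x\,\lambda(t)}{\kappa\,\La(f,\xi)}\cdot\frac{\langle g,f\rangle}{\langle f,f\rangle}.$$
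By \eqref{defc} this gives
\begin{equation}\label{final}
c(f)+\val\kappa\le b(f,\xi)+C_0\val X.
\end{equation}
We have $\val\kappa\ge0$, and $\val X=1/(\ell^{N-1}(\ell-1))$ tends to $0$ as $N$ grows.
\end{proof}

\begin{rem}\label{unit}
Theorem \ref{suff} and \eqref{final} show that $\kappa$ is a unit under the hypotheses of Theorem \ref{main}. So is each of its factors $L(1-j,\chi_K^j)$ with $j\le m$.
\end{rem}

\section{Congruences to Ikeda lifts}

Let $F=\Q$ and let $n>1$ be odd. As in \cite[Section 6]{BK}, assume that $(h_K,2n)=1$ and $\#\Oo_K^\times\mid k$. Let $\phi$ be a newform of level one and weight $k'=k-n+1$. Let $f\in\mS_{n,k}(1)$ be the twist of its Ikeda lift \cite{Ik} denoted $\Psi_\beta^{-1}(I_\phi)$ in \cite{BK}, where $\beta$ is unramified of type $k$. The Fourier coefficients of $I_\phi$ are algebraic integers and one of them is $1$ \cite[Section 5]{BK}, so $\mu(f)=\mu'(f)=0$.

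Let $\eta_\phi$ be the congruence number of $\phi$, whose valuation is defined as in \eqref{defc} for elliptic cusp forms of level one. Let $\Omega_\phi=\langle\phi,\phi\rangle/\eta_\phi$ be Hida's canonical period, which is written $\Omega_\phi^+\Omega_\phi^-$ in \cite{BK}. Put
$$\mV=\prod_{i=2}^n\frac{L(i+k'-1,{\rm Sym}^2\phi\otimes\chi_K^{i+1})}{\pi^{k'+2i-1}\,\Omega_\phi}.$$
For $\xi$ of type $w$ let $g_\xi$ be the elliptic theta series of weight $e+1$ attached to $\xi\beta^{-1}$. Let $S'$ be the set of primes dividing $D_K$ or the conductor of $\xi$, and put
$$\mU(\xi)=\prod_{i=1}^n\frac{L^{S'}(k'-i,\phi\otimes g_\xi)}{\pi^{2k'-2i-e}\,\Omega_\phi}.$$

\begin{thm}\label{ikeda}
Let $k\ge k_0(K,n,1)$, let $\ell>2k$ be $k$-regular, and suppose that $\ov\rho_\phi$ is irreducible. Then
$$c(f)\le\val(\eta_\phi\mV).$$
Equality holds if $\mU(\xi)$ is a unit for one $\xi$ of conductor prime to $\ell$ and type $w$ with $4n<w\le k$.
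\end{thm}

\begin{proof}
By Ikeda's formula for the standard $L$-function \cite[(5.1)]{BK}, the representation $\ov\rho_{f,\xi}$ is a sum of twists of $\ov\rho_\phi|_{G_K}$. These are irreducible, because $\ov\rho_\phi$ is unramified at the primes dividing $D_K$. At each embedding the two weights of such a twist differ by $k'-1>n+e$. So by (G3) one is negative and one is positive, and $f$ is balanced.

Katsurada's formula (\cite{Ka17}, \cite[(5.2)]{BK}) and Remark \ref{unit} give $\langle f,f\rangle\sim\Omega_\phi^n\eta_\phi\mV$. Together with Ikeda's formula this shows that the value $\La(f,\xi)$ formed with $S'$ is $\sim\mU(\xi)/(\eta_\phi\mV)$. If $\mU(\xi)$ is a unit, Theorem \ref{suff} therefore gives $c(f)\ge\val(\eta_\phi\mV)$.

Now let $\xi$ be a character constructed in the proof of Theorem \ref{main}. Let $g$ be $g_\xi$ with its coefficients at multiples of the primes in $S'$ removed. It has some level $N'$ supported on $S'$ and some character $\psi$. By the Rankin--Selberg method \cite[Theorem 2]{Sh76}, the $i$th factor of $\mU(\xi)$ is $\sim\langle g_i,\phi\rangle/\Omega_\phi$. Here $g_i$ is the trace to level one of the $(i-1)$st Rankin--Cohen bracket of $g$ with
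$$\pi^{-l}\sum_{(x,y)\ne(0,0)}\psi(y)(xN'z+y)^{-l},\qquad l=k'-e+1-2i.$$
The constants omitted involve only powers of $2$ and factorials of integers less than $\ell$. Both forms in the bracket are integral, since $\ell>l+1$ and $\ell\nmid N'$. So $g_i$ is integral by the $q$-expansion principle, and $\mU(\xi)\in\Oo$ by the definition of $\eta_\phi$.

The Euler factors at the primes dividing $D_K$ have non-negative valuation by Lemma \ref{choosew}, since $\chi$ is trivial there. Hence $b(f,\xi)\le\val(\eta_\phi\mV)$ for all these $\xi$, and Theorem \ref{main} gives the upper bound.
\end{proof}

\begin{rem}
Under the hypotheses of Theorem \ref{ikeda}, the congruence of \cite[Theorem 6.1]{BK} has the largest possible depth. Moreover, if $\eta_\phi\mV$ is a unit then $\ell$ is not a congruence prime for the Ikeda lift.
\end{rem}

\end{document}
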